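# Robust Codes Approaching the Optimal Rate Cannot Degrade Gracefully

Claude

*Autonomous unpublished manuscript*

## Abstract

Robust Gray codes show that a code can approach the capacity of the binary symmetric channel while its encoder is as smooth as possible. We ask whether decoding can be smooth as well: can the error of such a code grow gradually once the noise exceeds its design value?

We prove that it cannot, for any code, linear or not and systematic or not. If a code is within $\gamma$ of capacity on $\mathrm{BSC}_p$, then on $\mathrm{BSC}_q$ with $q>p$ every decoder gets a fraction at least $q-O\big((\gamma/(q-p))^{1/3}\big)$ of the message bits wrong. Thus just beyond its threshold a capacity-achieving code is no better than uncoded transmission, and this is tight. We prove the corresponding law for a broad class of finite-input channels, including all binary-input channels. We also show that the optimal sensitivity of a decoder at distance $\varepsilon$ from capacity is $\Theta(1/\varepsilon)$.

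## 1 Introduction

A *robust code* is one whose decoder only has to come close to the message. The robust Gray codes of Lolck and Pagh [LP24] are an example. They encode an integer so that consecutive integers get adjacent codewords, and so that a noisy codeword determines the integer up to a small error. Con, Fathollahi, Gabrys, Wootters and Yaakobi [CFGWY24], and independently Guruswami and Wang [GW24], constructed such codes with rate approaching $1-H_2(p)$, the capacity of $\mathrm{BSC}_p$. So a smooth encoder costs nothing in rate.

These guarantees hold at a noise level $p$ chosen in advance. The true level may be larger. For instance, in the private histograms that motivated [LP24], hash collisions add to the noise. One would like a robust code to satisfy two requirements:

- **Optimal rate.** At noise level $p$, it operates close to capacity.
- **Graceful degradation.** At a slightly larger noise level $q$, its error is only slightly larger.

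Each is easy to meet alone. Uncoded transmission has bit error rate exactly $q$ for every $q$, but it corrects nothing. A random code is reliable up to its threshold, but beyond that it loses essentially the whole message. This collapse is called the *cliff effect*, and the search for codes that avoid it goes back at least to Ziv [Ziv70].

A cliff is known to be unavoidable for systematic codes, whose message bits appear in the codeword [PSS05, RP19]. A general encoder may assign messages to codewords in any way it likes. The known converses for this case [KC16, KOP19] leave room for an error curve that rises continuously from zero. This freedom matters: Roozbehani and Polyanskiy [RP19] found nonlinear codes with error curves that no systematic linear code can match.

We show that at the optimal rate no encoder avoids the cliff, and we determine its exact height.

Write bits as $\pm1$. A message $S=(S_1,\dots,S_k)$ is mapped by an arbitrary, possibly randomized, encoder to $X\in\{\pm1\}^d$, and $R=k/d$. Let $Y^p$ be the output of $\mathrm{BSC}_p$ on input $X$. The *gap* of the code, in bits, is
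$$\gamma=1-H_2(p)-\tfrac1d\,I(X;Y^p).$$
A code for uniform bits with rate $1-H_2(p)-\varepsilon$ and bit error rate $\delta\le 1/2$ has $\gamma\le\varepsilon+H_2(\delta)$, by Fano's inequality. We write $\operatorname{mmse}(S_a\mid Y)=\mathbb E\operatorname{Var}(S_a\mid Y)$.

**Theorem 1.** *Let $0<p<q\le 1/2$. Let $S_1,\dots,S_k$ be independent, with mean zero and values in $[-1,1]$. Consider any code with gap $\gamma$ on $\mathrm{BSC}_p$, and set*
$$\zeta=\frac{\gamma}{R\,(1-2p)(q-p)}.$$

1. *If the $S_a$ are uniform bits, then every decoder $\hat S$ on $\mathrm{BSC}_q$ satisfies*
$$\frac1k\sum_a\Pr[\hat S_a\ne S_a]\ \ge\ q-2\zeta^{1/3}.$$
2. *In general, with $\sigma^2=\frac1k\sum_a\operatorname{Var}S_a$,*
$$\frac1k\sum_a\operatorname{mmse}(S_a\mid Y^q)\ \ge\ 4q(1-q)\,\sigma^2-7\zeta^{1/3}.$$

The leading terms are the errors of uncoded transmission. The second item covers vectors of counters, each uniform on its range and rescaled to $[-1,1]$.

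**Remark (the width of the cliff).** The bit error rate already exceeds $p/2$ when $q-p$ is a large enough constant multiple of $\gamma$, the constant depending on $p$ and $R$. This order is optimal, since a code of rate $1-H_2(p)-\gamma$ can stay reliable up to $q=p+\Omega(\gamma)$. We do not know the best exponent of $\zeta$.

**Remark (lossy codes).** Theorem 1 does not assume reliable decoding at $p$. If $1-H_2(p)\le R<1$, a code attaining Shannon's distortion limit at $p$ has gap $o(1)$, and its bit error rate there is a constant below $p$. So all these codes have a cliff too.

The theorem applies to a single counter through its digits.

**Corollary 2.** *Let $\mathcal G:\{0,\dots,2^k-1\}\to\{\pm1\}^d$ have rate $1-H_2(p)-\varepsilon$. Suppose it has a decoder on $\mathrm{BSC}_p$ with $\Pr[|j-\hat j|>w]\le\delta$ for every $j$. Label the integers bijectively by $k$-bit strings in any way. Then item 1 of Theorem 1 holds for the label of a uniform $j$, and*
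$$\gamma\le\varepsilon+\delta+\frac{\log_2(4w+2)}{d}.$$

Indeed, $H(j\mid Y^p)\le1+\delta k+\log_2(2w+1)$ bits. For the codes of [CFGWY24, GW24], taking $w=d$ gives $\gamma\le\varepsilon+o(1)$.

The cliff is not special to the BSC. For an input law $Q$ and a channel $V$, the squared *maximal correlation* is
$$\rho^2(Q,V)=\sup_f\frac{\operatorname{Var}\mathbb E[f(X_0)\mid Y_0]}{\operatorname{Var}f(X_0)},\qquad X_0\sim Q,\quad Y_0\sim V(\cdot\mid X_0).$$
Let $W^{(t)}$ be the channel that delivers the output of $W$ with probability $t$ and an erasure otherwise. Call $V$ *strictly worse* than $W$ if $V$ is a degraded version of $W^{(t)}$ for some $t<1$. For example, $\mathrm{BSC}_q$ is strictly worse than $\mathrm{BSC}_p$ when $p<q\le1/2$, and the same holds for erasure channels.

**Theorem 3.** *Let $W$ be a channel with a finite input alphabet $\mathcal X$ and linearly independent output laws $W(\cdot\mid x)$. Suppose its capacity $\mathrm{Cap}(W)$ is attained by an input law $Q$ of full support. Let $V$ be strictly worse than $W$.*

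*For every $\tau>0$ there is $\gamma>0$ such that the following holds for all $k$ and $d$. If independent $S_1,\dots,S_k\in[-1,1]$ are encoded as $X\in\mathcal X^d$ with $I(X;Y^W)\ge(\mathrm{Cap}(W)-\gamma)d$, then*
$$\sum_a\operatorname{mmse}(S_a\mid Y^V)\ \ge\ \big(1-\rho^2(Q,V)\big)\sum_a\operatorname{Var}S_a-\tau(k+d).$$

Every binary-input channel of positive capacity satisfies the hypotheses on $W$.

Consider the erasure channel, which is the setting of [RP19]. Here $\rho^2=1-e$ at erasure probability $e$. At any $e$ above its threshold, a capacity-achieving code of any positive rate therefore leaves a fraction at least $e-o(1)$ of the message bits undetermined. Its bit error rate is at least $(1-\sqrt{1-e})/2-o(1)$. The first bound is tight. We do not determine the exact bit error rate on this channel.

Our last result is the counterpart, for decoders, of the Gray property. The *sensitivity* of a decoder is the largest number of output bits that change when one received bit is flipped.

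**Theorem 4.** *Fix $p\in(0,1/2)$ and let $\varepsilon>0$ be sufficiently small. Consider codes of any length with rate at least $1-H_2(p)-\varepsilon$, together with decoders whose bit error rate on $\mathrm{BSC}_p$ is at most $H_2^{-1}(\varepsilon)$. The least possible sensitivity of such a decoder is $\Theta_p(1/\varepsilon)$.*

The leading terms in Theorems 1 and 3 cannot be improved, even if the encoder must be smooth.

**Observation 5 (Optimality).** *Let $W$ and $V$ be binary-input symmetric channels. Let the $S_a$ be rescaled uniform counters with range $2^b$, where $b=1$ gives bits. For every $\gamma>0$ there are arbitrarily long codes within $\gamma$ of capacity on $W$ such that:*

- *changing one counter changes a number of code bits that is bounded independently of the length;*
- *$\operatorname{mmse}(S_a\mid Y^V)\le(1-\rho^2)\operatorname{Var}S_a$ for every $a$, where $\rho^2=\rho^2(\text{uniform},V)$;*
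- *if $b=1$ and $V=\mathrm{BSC}_q$, the bit error rate is at most $q$.*

*Proof.* Linear codes achieve the capacity of $W$ [Gal68], and every linear code has a systematic encoder. Fix one that is within $\gamma$ of capacity and has dimension divisible by $b$. Write the counters in binary and encode them block by block.

Each $S_a$ is a linear combination of independent uniform code bits $X_i$. Estimate each of these by $\mathbb E[X_i\mid Y_i]$, which has mean squared error $1-\rho^2$. For the last item, output $Y_i$. ∎

### 1.1 Related Work

Roozbehani and Polyanskiy [RP19] defined the *two-point fundamental limit*: the least error on one channel among codes that meet a given target on another. On the erasure channel, they proved a cliff for systematic linear codes, and for general systematic codes of high rate. Theorem 1 and Observation 5 determine this limit exactly for general codes on the BSC, when the target is reliable decoding at capacity. Equivalently, they determine a corner point of the distortion region for broadcasting a binary source.

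The earlier bounds for general codes are due to Khezeli and Chen [KC16] and to Kochman, Ordentlich and Polyanskiy [KOP19]. They build on the Gaussian argument of Reznic, Feder and Zamir [RFZ06]. These bounds show that a code cannot be optimal at two noise levels. However, for a code that is reliable at capacity on $\mathrm{BSC}_p$, their lower bound at $q$ tends to $0$ as $q\downarrow p$. Ours tends to $p$.

Peleg, Sanderovich and Shamai [PSS05] showed that, above the threshold of a good code, the other channel outputs say almost nothing about a given *code* bit. This settles the systematic case. Our Lemma 6 is a quantitative form of their argument, which is closely related to the area theorem [MMRU05].

We use three further ideas from the literature:

- Testing a code against a noisy auxiliary variable comes from [Oza80, RFZ06]. Those works add noise to the source, whereas we add it to the decoder's output.
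- The chain-rule step in Lemma 9 follows the pattern of Mrs. Gerber's lemma [WZ73].
- Revealing a few random symbols to suppress correlations is the pinning method of [Mon08, RT12].

### 1.2 Technical Overview

If the codeword were uniform on the cube, the result would be classical. The output of $\mathrm{BSC}_q$ then explains at most a $(1-2q)^2$ fraction of the variance of any function of the input [Wit75]. But a codeword is far from uniform. The bound is also false for individual message bits, since $o(d)$ of them can be protected at no cost in rate.

What we know is that the *output* $Y^p$ is nearly uniform. Applying the classical bound to the extra noise between $Y^p$ and $Y^q$ gives only the factor $\big(\frac{1-2q}{1-2p}\big)^2$, which tends to $1$ as $q\downarrow p$.

**Running the channel backwards.** Above the threshold, the posterior of $X_i$ given all of $Y^q$ depends essentially on $Y_i^q$ alone. We show that this one-coordinate property forces a strong data processing inequality from $Y^q$ to $X$, with the same constant $(1-2q)^2$ as in the uncoded case. Applying it to a very noisy copy of the decoder's output proves Theorem 1.

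**General channels.** For other channels, including some erasure channels, the constant in that inequality is larger than $\rho^2$. So we argue differently. We reveal the outputs one at a time in random order, and bound the speed at which the error falls.

If the code symbols were uncorrelated under the posterior, Bessel's inequality would give exactly the speed of uncoded transmission. The correction is the product of two quantities: the correlations among code symbols and the correlations among message symbols. Revealing $r$ random message symbols makes the square of the first $O(r)$ and the square of the second $o(d^2/r)$, for a well-chosen $r$. The correction is then $o(d)$.

Section 2 contains two general lemmas. Section 3 proves Theorem 1, and Section 4 treats general channels. Section 5 completes the proofs of Theorems 3 and 4.

## 2 Definitions and Preliminaries

### 2.1 Notation and useful facts

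From now on, information and relative entropy $D(\cdot\|\cdot)$ are measured in nats. The gap $\gamma$ remains in bits. We write $\|\cdot\|_F$ for the Frobenius norm.

A $\pm1$ variable with mean $u$ has entropy $\ln2-\phi(u)$, where $\phi(u)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}$. For $0\le\theta\le1$, the series gives
$$\tfrac{u^2}{2}\le\phi(u)\le\tfrac{u^2}{2}(1+u^2),\qquad \phi(\theta u)\le\theta^2\phi(u).\tag{1}$$
For $|u|<1$ and $|u+v|\le1$, we also have
$$\phi(u+v)\le\phi(u)+\frac{|uv|}{\sqrt{1-u^2}}+\frac{v^2}{1-u^2}.\tag{2}$$
To see this, note that $\phi(u+v)-\phi(u)-\phi'(u)v$ is the relative entropy between the laws with means $u+v$ and $u$. It is at most their $\chi^2$-divergence, which is $v^2/(1-u^2)$. Moreover, $|\phi'(u)|=\operatorname{artanh}|u|\le|u|/\sqrt{1-u^2}$.

For a $\pm1$ variable $B$, Pinsker's inequality gives
$$I(B;Z\mid Z')\ge\tfrac12\,\mathbb E\big(\mathbb E[B\mid Z,Z']-\mathbb E[B\mid Z']\big)^2.\tag{3}$$

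### 2.2 Revealing part of the output

Fix a channel $W$ and an input law $Q$ of full support, and let $\Gamma=QW$ be the output law. Let $Y$ be the output of $W$ on $X\in\mathcal X^d$. Let $U$ be side information such that $U-X-Y$ is a Markov chain.

Let $T\subseteq[d]$ contain each index independently with probability $t$, independently of everything else. Define
$$F(t)=\mathbb E_{T,U}\,D\big(P_{Y_T\mid U}\,\big\|\,\Gamma^{T}\big).$$
Let $\mathcal C_i$ denote the observation $(U,\,T\setminus\{i\},\,Y_{T\setminus\{i\}})$. Define $\mathcal C_{ij}$ in the same way, omitting both $i$ and $j$.

**Lemma 6.** *We have*
$$F'(t)=\sum_i\mathbb E\,D(P_{Y_i\mid\mathcal C_i}\|\Gamma),\qquad F''(t)=\sum_{i\ne j}I(Y_i;Y_j\mid\mathcal C_{ij}).$$
*In particular, $0\le F'(t)\le F(1)/(1-t)$ for $t<1$.*

*Proof.* $F(t)$ is the expectation of a function of the set $T$. Its first and second derivatives are therefore sums of expected first and second differences of that function. The chain rule identifies these differences with the displayed terms. Thus $F$ is nonnegative, nondecreasing and convex, and $F(1)\ge(1-t)F'(t)$. ∎

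### 2.3 An approximate Bessel inequality

**Lemma 7.** *Let two random vectors have covariance matrices $\Sigma$ and $\Xi$, and cross-covariance matrix $\Psi$. If $\Xi\preceq\lambda I+E$ with $\lambda\ge0$ and $E$ symmetric, then*
$$\|\Psi\|_F^2\le\lambda\operatorname{tr}\Sigma+\|\Sigma\|_F\|E\|_F.$$

*Proof.* Factor the joint covariance matrix so that $\Sigma=AA^\top$, $\Xi=BB^\top$ and $\Psi=AB^\top$. Let $P$ be the positive part of $B^\top B-\lambda I$. Its nonzero eigenvalues are the positive eigenvalues of $\Xi-\lambda I$. By Weyl's monotonicity theorem, $\|P\|_F\le\|E\|_F$. Hence
$$\|\Psi\|_F^2=\langle A^\top A,B^\top B\rangle\le\langle A^\top A,\lambda I+P\rangle\le\lambda\operatorname{tr}\Sigma+\|\Sigma\|_F\|E\|_F.\qquad∎$$

## 3 Analysis for the Binary Symmetric Channel

Throughout this section, put
$$Y=Y^q,\qquad\theta=1-2q,\qquad\kappa=\frac{\gamma}{(1-2p)(q-p)},\qquad\mu_i=\mathbb E[X_i\mid Y_{[d]\setminus\{i\}}].$$

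### 3.1 The other coordinates say little

**Claim 8.** $\sum_i\mathbb E\mu_i^2\le\kappa d$.

*Proof.* Apply Lemma 6 with $W=\mathrm{BSC}_p$, uniform $Q$, no side information, and $t=\theta/(1-2p)$. Here $F(1)=d\ln2-H(Y^p)=\gamma d\ln2$.

Replacing the erasures of $W^{(t)}$ by fair coins produces $\mathrm{BSC}_q$. Hence $\mathbb E\mu_i^2\le\mathbb E\big(\mathbb E[X_i\mid\mathcal C_i]\big)^2$. By (1),
$$\frac{(1-2p)^2}{2}\sum_i\mathbb E\mu_i^2\le\sum_i\mathbb E\,\phi\big((1-2p)\,\mathbb E[X_i\mid\mathcal C_i]\big)=F'(t)\le\frac{\gamma d\ln2}{1-t}.$$
Since $(1-2p)(1-t)=2(q-p)$, the claim follows. ∎

### 3.2 A backward data processing inequality

**Lemma 9.** *For every Markov chain $X-Y-K$,*
$$\sqrt{I(K;X)}\le\theta\sqrt{I(K;Y)}+2\sqrt{\kappa d}.$$

*Proof.* Put $Z_i=(K,Y_1,\dots,Y_{i-1})$ and
$$A=\sum_i\big(\ln2-H(Y_i\mid Z_i)\big),\qquad B=\sum_i\big(\ln2-H(X_i\mid Z_i)\big).$$
By the chain rule, $A=I(K;Y)+d\ln2-H(Y)$. By (1) and Claim 8,
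$$0\le d\ln2-H(Y)\le\sum_i\mathbb E\,\phi(\theta\mu_i)\le\kappa d.$$
Therefore
$$I(K;Y)\le A\le I(K;Y)+\kappa d.\tag{4}$$

We first show that $I(K;X)\le B$. Let $h$ be the entropy of a noise bit $X_i\cdot Y_i$. Then $H(Y\mid X)=dh$ and $H(X_i\mid Y_i,Z_i)\le h$. Consequently,
$$\begin{aligned}H(Y\mid K,X)&\le\sum_iH(Y_i\mid Z_i,X_i)\\&=\sum_i\big(H(Y_i\mid Z_i)+H(X_i\mid Y_i,Z_i)-H(X_i\mid Z_i)\big)\le dh-A+B.\end{aligned}$$
So $I(K;Y\mid X)\ge A-B$. The Markov property and (4) give
$$I(K;X)=I(K;Y)-I(K;Y\mid X)\le B.$$

Next we bound $B$. By Bayes' rule,
$$\mathbb E[X_i\mid Y]=\theta Y_i+e_i,\qquad e_i=\frac{(1-\theta^2)\mu_i}{1+\theta\mu_iY_i}.$$
Given the other outputs, $Y_i$ has mean $\theta\mu_i$. Hence
$$\mathbb Ee_i^2=(1-\theta^2)^2\,\mathbb E\frac{\mu_i^2}{1-\theta^2\mu_i^2}\le(1-\theta^2)\,\mathbb E\mu_i^2.$$
Since $X-Y-Z_i$ is a Markov chain, $\mathbb E[X_i\mid Z_i]=\theta u_i+v_i$, where $u_i=\mathbb E[Y_i\mid Z_i]$ and $v_i=\mathbb E[e_i\mid Z_i]$. These satisfy
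$$\sum_i\mathbb E\phi(u_i)=A,\qquad\sum_i\mathbb Eu_i^2\le2A,\qquad\sum_i\mathbb Ev_i^2\le(1-\theta^2)\kappa d.$$
Applying (2), (1) and Cauchy–Schwarz,
$$B=\sum_i\mathbb E\,\phi(\theta u_i+v_i)\le\theta^2A+\theta\sqrt{2A\kappa d}+\kappa d\le\big(\theta\sqrt A+\sqrt{\kappa d}\big)^2.$$
The upper bound in (4) completes the proof. ∎

### 3.3 Estimating the message

*Proof of Theorem 1.* Let $g_a=g_a(Y)\in[-1,1]$ be arbitrary estimators. Put
$$c=\frac1k\sum_a\mathbb E[S_ag_a],\qquad\|g\|^2=\frac1k\sum_a\mathbb Eg_a^2.$$
We claim that
$$c\le\sigma\big(\theta\|g\|+3.4\,\zeta^{1/3}\big).\tag{5}$$
Since $c\le\sigma$, we may assume that $\zeta\le1$ and $\sigma>0$.

Fix $\lambda\in(0,1]$. Given $Y$, draw independent bits $K_a\in\{\pm1\}$ with means $\lambda g_a$. By (1),
$$I(K;Y)\le\sum_a\mathbb E\,\phi(\lambda g_a)\le\tfrac12\lambda^2(1+\lambda^2)\,k\|g\|^2.$$
In the other direction, use data processing, the independence of the $S_a$, inequality (3), and Cauchy–Schwarz:
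$$I(K;X)\ge I(K;S)\ge\sum_aI(K_a;S_a)\ge\frac{\lambda^2}{2}\sum_a\frac{(\mathbb E[S_ag_a])^2}{\operatorname{Var}S_a}\ge\frac{\lambda^2kc^2}{2\sigma^2}.$$
Terms with $\operatorname{Var}S_a=0$ are omitted.

Substitute both bounds into Lemma 9 and divide by $\lambda\sqrt{k/2}$. Since $\kappa d/k=\zeta$, we get
$$\frac c\sigma\le\theta\|g\|+\frac{\lambda^2}{2}+\frac{2\sqrt{2\zeta}}{\lambda}.$$
Taking $\lambda=\zeta^{1/6}$, or letting $\lambda\to0$ if $\zeta=0$, proves (5).

For item 1, take $g_a=\mathbb E[\hat S_a\mid Y]$. Then $\sigma=1$, $\|g\|\le1$, and the bit error rate is $(1-c)/2\ge q-1.7\,\zeta^{1/3}$.

For item 2, take $g_a=\mathbb E[S_a\mid Y]$, so that $c=\|g\|^2$. Using $\sigma\le1$ and $\theta\sigma\|g\|\le(\theta^2\sigma^2+\|g\|^2)/2$, inequality (5) gives $\|g\|^2\le\theta^2\sigma^2+6.8\,\zeta^{1/3}$. The average mmse is $\sigma^2-\|g\|^2$, and $1-\theta^2=4q(1-q)$. ∎

## 4 Analysis for General Channels

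In this section $Q$ is any input law of full support, $W$ has linearly independent output laws, and $\Gamma=QW$. There are exactly $d$ independent message symbols $S_a\in[-1,1]$, and $\sigma^2=\frac1d\sum_a\operatorname{Var}S_a$.

**Proposition 10.** *For every $t_0<1$ and $\tau>0$, the following holds for all sufficiently small $\gamma>0$. If $d\ge1/\gamma$ and $D(P_Y\|\Gamma^d)\le\gamma d$, then at $t=t_0$,*
$$\frac1d\sum_a\operatorname{mmse}(S_a\mid T,Y_T)\ge\big(1-\rho^2(Q,W)\big)\sigma^2-\tau.$$

We give the decoder side information. A *sample* is a pair $(a,B)$, where $a$ is uniform in $[d]$ and $B\in\{\pm1\}$ has conditional mean $S_a$. Let $U_r$ consist of $r$ samples, drawn with fresh randomness given $S$. Define
$$m(r,t)=\frac1d\sum_a\operatorname{mmse}(S_a\mid U_r,T,Y_T),\qquad r_0=\lceil\gamma d\rceil.$$
This is nonincreasing in $r$, and our goal is to bound $m(0,t_0)$ from below.

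Let $F_r$ be the function of Lemma 6 with $U=U_r$. Each sample carries at most one bit about $Y$, so
$$F_r(1)=D(P_Y\|\Gamma^d)+I(U_r;Y)\le2r\qquad(r\ge r_0).\tag{6}$$

### 4.1 Bounded likelihood ratios

Write $\ell_x=dW(\cdot\mid x)/d\Gamma$.

**Lemma 11.** *Suppose that all $\ell_x$ take values in $[\eta,1/\eta]$ for some $\eta>0$. Then the lower bound of Proposition 10 holds for $m(r_0,t_0)$.*

*Proof.* Fix a small $\delta\in(0,1/2]$. Put
$$\bar\rho^2=\min\{1,\rho^2(Q,W)+2\delta\},\qquad\lambda(t)=\frac{\bar\rho^2}{1-t\bar\rho^2}.$$
Constants in $O(\cdot)$ depend only on $W,Q,\eta,\delta$ and $t_0$.

Fix $r\ge r_0$ and $t\le t_0$, and let $\mathcal F=(U_r,T,Y_T)$. Let $\mu_i$ and $\nu_i$ be the laws of $X_i$ given $\mathcal C_i$ and given $\mathcal F$, respectively. By Bayes' rule, $\nu_i\ge\eta^2\mu_i$.

Call $i$ *good* if $(1-\delta)Q\le\mu_i\le(1+\delta)Q$, and *bad* otherwise. For good $i$ we have $\rho^2(\mu_i,W)\le\bar\rho^2$. Indeed,
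$$1-\rho^2=\inf_f\frac{\operatorname{mmse}(f(X_0)\mid Y_0)}{\operatorname{Var}f(X_0)}.$$
The numerator and denominator are both minima of expected squared errors. So each changes by a factor in $[1-\delta,1+\delta]$ when $Q$ is replaced by $\mu_i$.

**Step 1: the effect of one more output.** Let $\beta_{ai}(x)=\mathbb E[S_a\mid\mathcal C_i,X_i=x]$. Given $X_i$, the output $Y_i$ is independent of everything else. Hence $\beta_{ai}(x)$ also equals $\mathbb E[S_a\mid\mathcal F,X_i=x]$. Differentiating in $t$ gives
$$-d\,\partial_tm=\sum_{a,i}\mathbb E\,G_{ai},\qquad G_{ai}=\operatorname{Var}\big(\mathbb E[\beta_{ai}(X_i)\mid\mathcal C_i,Y_i]\ \big|\ \mathcal C_i\big).$$
Put $J_{ix}=\mathbf 1[X_i=x]$ and
$$c_{aix}=\operatorname{Cov}(S_a,J_{ix}\mid\mathcal F)=\nu_i(x)\big(\beta_{ai}(x)-\mathbb E_{\nu_i}\beta_{ai}\big).$$

Suppose $i$ is good. Then $G_{ai}\le\bar\rho^2\operatorname{Var}_{\mu_i}\beta_{ai}$. Since $Y_i$ is revealed with probability $t$,
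$$\mathbb E[\operatorname{Var}_{\nu_i}\beta_{ai}\mid\mathcal C_i]=\operatorname{Var}_{\mu_i}\beta_{ai}-tG_{ai}.$$
Combining these two facts,
$$G_{ai}\le\lambda(t)\,\mathbb E[\operatorname{Var}_{\nu_i}\beta_{ai}\mid\mathcal C_i]=\mathbb E\Big[\sum_x\frac{\lambda(t)}{\nu_i(x)}\,c_{aix}^2\ \Big|\ \mathcal C_i\Big].$$

For bad $i$, we use a cruder bound. The bounds on $\ell_x$ give
$$\sqrt{G_{ai}}\le\eta^{-2}\,\mathbb E_{\mu_i}\big|\beta_{ai}-\mathbb E_{\mu_i}\beta_{ai}\big|\le2\eta^{-2}\,\mathbb E_{\mu_i}\big|\beta_{ai}-\mathbb E_{\nu_i}\beta_{ai}\big|\le2\eta^{-4}\sum_x|c_{aix}|.$$

Define $w_{ix}=\lambda(t)/\nu_i(x)$ for good $i$, and $w_{ix}=4\eta^{-8}|\mathcal X|$ for bad $i$. These weights are determined by $\mathcal F$ and are all $O(1)$. We have shown that
$$-d\,\partial_tm\le\mathbb E\sum_{a,i,x}w_{ix}c_{aix}^2.$$

Now condition on $\mathcal F$. Let $\Sigma$ be the covariance matrix of $S$, and let $\Xi$ be that of $(\sqrt{w_{ix}}\,J_{ix})_{i,x}$. The diagonal block of $\Xi$ belonging to a good $i$ is
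$$\lambda(t)\big(I-\sqrt{\nu_i}\sqrt{\nu_i}^{\,\top}\big)\preceq\lambda(t)I.$$
Let $E$ be $\Xi$ with these blocks set to zero. Lemma 7 gives
$$-\partial_tm\le\lambda(t)\,m+\frac1d\,\mathbb E\big[\|\Sigma\|_F\|E\|_F\big].\tag{7}$$

**Step 2: correlations among code symbols.** The output laws of $W$ are linearly independent, and hence so are those of $W\otimes W$. As $\mathcal X$ is finite, each of these channels shrinks the total variation distance between input laws by at most a constant factor.

A bad $i$ therefore has $D(\mu_iW\|\Gamma)=\Omega(1)$, by Pinsker's inequality. By Lemma 6, the expected number of bad indices is $O(F_r'(t))$. Each contributes $O(1)$ to $\|E\|_F^2$ through its diagonal block.

For $i\ne j$, let $\Delta_{ij}$ be the total variation distance between the law of $(X_i,X_j)$ given $\mathcal C_{ij}$ and the product of its marginals. The same reasoning gives
$$\mathbb E\Delta_{ij}^2=O\big(I(Y_i;Y_j\mid\mathcal C_{ij})\big).$$
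Passing from $\mathcal C_{ij}$ to $\mathcal F$ multiplies this law by a function of $X_i$ and a function of $X_j$, both with values in $[\eta,1/\eta]$, and then normalizes. This operation preserves product laws and is $O(1)$-Lipschitz in total variation. So the entries of the $(i,j)$ block of $E$ are $O(\Delta_{ij})$.

Altogether, $\mathbb E\|E\|_F^2=O(F_r'(t)+F_r''(t))$. By Lemma 6 and (6),
$$\int_0^{t_0}\mathbb E\|E\|_F^2\,dt=O(r).\tag{8}$$

**Step 3: correlations among message symbols.** A fresh sample $(b,B)$ has $\operatorname{Var}(B\mid\mathcal F,b)\le1$ and $\operatorname{Cov}(S_a,B\mid\mathcal F,b)=\Sigma_{ab}$. Observing it lowers the expected conditional variance of $S_a$ by at least $\Sigma_{ab}^2$. Summing over $a$ and averaging over $b$,
$$\mathbb E\|\Sigma\|_F^2\le d^2\big(m(r,t)-m(r+1,t)\big).\tag{9}$$

Let $\Lambda_r=\int_0^{t_0}\big(m(r,t)-m(r+1,t)\big)\,dt$. These numbers are nonnegative, and their sum over $r$ is at most $1$. For $\gamma\le1/16$ and $d\ge1/\gamma$,
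$$\sum_{r_0\le r\le\sqrt\gamma\,d}\frac1r\ge\frac14\ln\frac1\gamma.$$
Hence some $r$ in this range satisfies $r\Lambda_r\le4/\ln(1/\gamma)$. Fix this $r$.

**Step 4: integration.** Let $\mathrm{err}(t)$ be the last term of (7). By (8), (9) and Cauchy–Schwarz,
$$\int_0^{t_0}\mathrm{err}(t)\,dt=O\big(\sqrt{r\Lambda_r}\big)=O\big(1/\sqrt{\ln(1/\gamma)}\big).$$
Inequality (7) says that the derivative of $m(r,t)/(1-t\bar\rho^2)$ is at least $-\mathrm{err}(t)/(1-t\bar\rho^2)$. Therefore
$$m(r,t_0)\ge(1-t_0\bar\rho^2)\,m(r,0)-\int_0^{t_0}\mathrm{err}(t)\,dt.$$
The $S_a$ are independent, and a given index is sampled with probability at most $r/d$. So $m(r,0)\ge\sigma^2-\sqrt\gamma$. We conclude that
$$m(r_0,t_0)\ge m(r,t_0)\ge\big(1-\rho^2(Q,W)\big)\sigma^2-2\delta-\sqrt\gamma-O\big(1/\sqrt{\ln(1/\gamma)}\big).$$
Choose $\delta$ small, and then $\gamma$ small. ∎

### 4.2 Removing the boundedness assumption

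We always have $\ell_x\le1/Q(x)$, but $\ell_x$ may vanish, as it does for the erasure channel. For $0<\eta\le\min_xQ(x)$, obtain $Y^\eta$ from $Y$ by replacing each coordinate, independently with probability $\eta$, by a fresh draw from $\Gamma$.

The resulting channel $W_\eta=(1-\eta)W+\eta\Gamma$ has output law $\Gamma$ under $Q$, and its likelihood ratios lie in $[\eta,1/\eta]$. Its output laws are invertible linear combinations of those of $W$, so they remain linearly independent. Degrading $W$ increases neither $\rho^2$ nor the divergence of the output from $\Gamma^d$. Hence Lemma 11 applies to $W_\eta$. Write $m^\eta$ and $F_r^\eta$ for its quantities.

**Claim 12.** *There is a function $\omega(\eta)\to0$ as $\eta\to0$, depending only on $Q$, such that some $r<r_0$ satisfies*
$$m^\eta(r,t_0)-m(r,t_0)\le\frac{4\,\omega(\eta)}{1-t_0}.$$

*Proof.* Let $P$ be an output law of $W$. Then $D(P\|\Gamma)=\int\psi(u)\,d\Gamma$, where
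$$u=\frac{dP}{d\Gamma}-1\in\Big[-1,\frac1{\min Q}\Big],\qquad\psi(u)=(1+u)\ln(1+u)-u.$$
On this compact interval, $\psi(u)/u^2$ extends to a continuous positive function. So $\psi((1-\eta)u)\ge(1-\omega(\eta))\psi(u)$ with $\omega(\eta)\to0$. Consequently,
$$D(P\|\Gamma)-D\big((1-\eta)P+\eta\Gamma\,\big\|\,\Gamma\big)\le\omega(\eta)\,D(P\|\Gamma).\tag{10}$$

Set $t=t_0$, and pass from $Y_T$ to $Y^\eta_T$ one coordinate at a time. By the chain rule, the step at $i\in T$ lowers the divergence by the expectation of the left side of (10). Here $P$ is the law of $Y_i$ given $U_{r_0}$ and the current versions of the other coordinates in $T$. Those are degraded versions of the original coordinates, so by convexity $\mathbb ED(P\|\Gamma)\le\mathbb ED(P_{Y_i\mid\mathcal C_i}\|\Gamma)$. Lemma 6 and (6) now give
$$F_{r_0}(t_0)-F^\eta_{r_0}(t_0)\le\omega(\eta)\,F'_{r_0}(t_0)\le\frac{2r_0\,\omega(\eta)}{1-t_0}.$$

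Next, $I(U_{r_0};Y_T\mid T)=F_{r_0}(t_0)-F_0(t_0)$, and likewise for $Y^\eta$. Since $F_0^\eta\le F_0$,
$$I(U_{r_0};Y_T\mid Y_T^\eta,T)=I(U_{r_0};Y_T\mid T)-I(U_{r_0};Y^\eta_T\mid T)\le F_{r_0}(t_0)-F_{r_0}^\eta(t_0).$$
Expand the left side over the $r_0$ samples by the chain rule. By (3), it is at least
$$\frac12\sum_{r<r_0}\big(m^\eta(r,t_0)-m(r,t_0)\big).$$
Averaging over $r$ proves the claim. ∎

*Proof of Proposition 10.* Choose $\eta$ with $4\omega(\eta)/(1-t_0)\le\tau/2$. Then choose $\gamma$ small enough for Lemma 11, applied to $W_\eta$ with error $\tau/2$. For the $r$ of Claim 12,
$$m(0,t_0)\ge m(r,t_0)\ge m^\eta(r,t_0)-\frac\tau2\ge m^\eta(r_0,t_0)-\frac\tau2\ge\big(1-\rho^2(Q,W)\big)\sigma^2-\tau.\qquad∎$$

## 5 Putting It All Together

### 5.1 Proof of Theorem 3

Split the message symbols into groups of $d$, padding the last group with zeros. It suffices to prove the theorem for one group, with error $\tau d$. Taking independent copies of $(S,X)$ preserves both the hypothesis and the conclusion, so we may also assume $d\ge1/\gamma$.

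Since $Q$ attains capacity and has full support, $D(W(\cdot\mid x)\|QW)=\mathrm{Cap}(W)$ for every $x$ [Gal68]. It follows that
$$D\big(P_{Y^W}\,\big\|\,(QW)^d\big)=d\,\mathrm{Cap}(W)-I(X;Y^W)\le\gamma d.$$

Let $\alpha=\min\{\tau,1\}/2$. Let $V'$ be the channel that uses $W$ with probability $\alpha$ and $V$ otherwise, and tells the receiver which it used. It has the following properties:

- Its output laws are linearly independent, because those of $W$ are.
- It is degraded from $W$, so $D\big(P_{Y^{V'}}\|(QV')^d\big)\le\gamma d$.
- It satisfies $\rho^2(Q,V')\le\rho^2(Q,V)+\alpha$.

We check that $V$ is degraded from $V'^{(t_0)}$ for some $t_0<1$. With probability $t_0(1-\alpha)$, the latter channel delivers an output of $V$. Otherwise it acts as $W^{(t)}$, where
$$t=\frac{t_0\alpha}{1-t_0(1-\alpha)}.$$
This tends to $1$ as $t_0\to1$. Because $V$ is strictly worse than $W$, for $t_0$ close enough to $1$ the channel $W^{(t)}$ can simulate $V$ as well.

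So the mmse under $V$ is at least the mmse under $V'^{(t_0)}$. Proposition 10, applied to $V'$ with error $\tau/2$, completes the proof. ∎

### 5.2 Proof of Theorem 4

**Lower bound.** By Fano's inequality, $I(X;Y^p)\ge k(1-\varepsilon)$ bits, so $\gamma\le2\varepsilon$. For small $\varepsilon$, the rate $R$ is at least $(1-H_2(p))/2$, and the bit error rate at $p$ is at most $p/4$. Take
$$q=p+\frac{128\,\varepsilon}{R(1-2p)p^3},$$
which is at most $1/2$ for small $\varepsilon$. Then $\zeta\le p^3/64$. By Theorem 1, the bit error rate at $q$ is at least $p/2$.

We can couple $Y^p$ and $Y^q$ so that they differ in $(q-p)d$ positions on average. If the decoder has sensitivity $L$, its two bit error rates therefore differ by at most $L(q-p)/R$. Hence
$$L\ge\frac{Rp}{4(q-p)}=\Omega_p(1/\varepsilon).$$

**Upper bound.** Let $s=\varepsilon/\big(4\log_2\frac{1-p}{p}\big)$. By concavity, $H_2(p+2s)\le H_2(p)+\varepsilon/2$. Choose $2^k$ independent uniform codewords, where $k=\lceil(1-H_2(p)-\varepsilon)d\rceil$.

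With probability $1-o(1)$ as $d\to\infty$, the sent codeword is within distance $(p+s)d$ of the received word. The probability that some other codeword is within distance $(p+2s)d$ is at most $2^{1-\varepsilon d/2}$. So for large $d$ we can fix a code for which, except with probability $H_2^{-1}(\varepsilon)$, the sent codeword is the nearest one by a margin of at least $sd$.

For a received word $y$, let $g(y)$ be its distance to the second nearest codeword minus its distance to the nearest one. The decoder outputs the first $\min\{k,\lceil g(y)/s\rceil\}$ message bits of the nearest codeword, and sets the remaining bits to $+1$. It is exactly correct whenever the sent codeword is nearest and $g(y)\ge sd$.

Flipping one bit of $y$ changes $g$ by at most $2$. If the nearest codeword stays the same, at most $2/s+1$ output bits change. If it changes, then $g\le2$ both before and after the flip, and the two outputs agree outside their first $\lceil2/s\rceil$ positions. The sensitivity is thus at most $2/s+1=O_p(1/\varepsilon)$. ∎
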